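\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}

\title{Valued skew fields without henselian or spherically complete extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $D$ be a skew field with a Krull valuation. If $D$ is commutative, it has a henselian extension, and even a spherically complete one. We show that both statements fail for skew fields, however much the extension is allowed to enlarge the value group and the residue field. There are two obstructions, one given by a root of a $1$-unit and one by a Sylvester equation, and both occur over every valued field of rank greater than one. We deduce that an ordered abelian group $\Gamma$ is archimedean if and only if every valued skew field with value group $\Gamma$ has a henselian extension. We also obtain an ordered skew field with no spherically complete ordered extension, and we disprove a conjecture of Aryapoor on noncommutative Henselizations.\\

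\noindent MSC Primary 16W60, 12E15; Secondary 12J15, 13J15, 16S36.
\end{abstract}

\section{Introduction}

Let $K$ be a valued field. Much of valuation theory rests on the possibility of enlarging $K$ until approximate solutions of equations become exact. The smallest such enlargement is the \emph{henselization} of $K$. The largest are its \emph{maximal immediate extensions}: Krull \cite{Krull} proved that they exist, and Kaplansky \cite{Kap}, using the pseudo-convergent sequences of Ostrowski \cite{Ostr}, proved that they are \emph{spherically complete}. For ordered fields, the same ideas yield the Hahn embedding into a field of generalized power series (see \cite{CD}).

Valuations on skew fields go back to Schilling \cite{Schilling}, and skew fields of generalized power series to Mal'cev and Neumann \cite{Neumann}, but the corresponding theory of extensions has remained incomplete. Brungs and T\"orner \cite{BT} found a maximal right chain ring that is not pseudo-complete. Sch\"orner \cite{Schoerner} proved Kaplansky's theorem, in equal characteristic, for division algebras that are not required to be associative, and recorded the case of skew fields as open. Vuk\v{s}i\'c \cite{Vuksic} showed that adjoining pseudo-limits to a valued skew field may give an extension that is not immediate. The problem of noncommutative Henselizations was raised by Aryapoor \cite{Ar1}, who proved Hensel's lemma for complete, separated, almost commutative local rings and later constructed Henselizations under a separation hypothesis \cite{Ar2}. These results leave open the most basic existence question: does every valued skew field have \emph{some} henselian extension, or \emph{some} spherically complete extension, immediate or not?

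In this paper we answer this question in the negative. Let $F$ be any valued field of rank greater than one. In Section \ref{sect:gauss} we describe a way of extending its valuation to certain division algebras. In Section \ref{sect:root} we use it to construct a valued division algebra $D$ over $F$, with the value group of $F$ and with commutative residue field, that has no henselian extension (Theorem \ref{thm:root}). If the residue characteristic is not $2$, then $D$ contains an element congruent to $1$ that is not a square in any valued skew field extending $D$. In Section \ref{sect:sylv} we show that even a linear equation can be obstructed: we give a Sylvester equation $bX-Xc=p$, with $v(b)=0<v(c)$, that has no solution in any extension (Theorem \ref{thm:sylv}).

In both examples a solution would be unique, so it would commute with everything that commutes with the coefficients. This forces a relation between elements of the original skew field, and we arrange for that relation to fail by an amount too small to be seen by the successive approximations to the solution. The use of a hidden relation to rule out an embedding goes back to Mal'cev \cite{Malcev}. The closest precedent for Section \ref{sect:root} is Bludov's construction \cite{Bludov} of ordered groups that embed in no divisible orderable group.

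In Section \ref{sect:rank} we show that the hypothesis on the rank is sharp, and we determine the ordered abelian groups $\Gamma$ for which henselian or spherically complete extensions always exist (Theorem \ref{thm:rank}). In Section \ref{sect:ordered} we show that the Hahn embedding theorem has no analogue for ordered skew fields, already when the natural valuation has value group $\Z^2$ (Theorem \ref{thm:ordered}). Finally, in Section \ref{sect:local} we turn to local rings, and we show that Aryapoor's conjectural description of the Henselization is false even for discrete valuation rings of skew fields (Theorem \ref{thm:conj}).

\section{Background and notation}\label{sect:background}

We write $[x,y]=xy-yx$. The word \emph{field} always refers to a commutative field. A \emph{valued skew field} is a skew field $D$ with a surjective map $v\colon D\to\Gamma_D\cup\{\infty\}$ such that
\begin{equation*}
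v(x)=\infty\iff x=0,\qquad v(xy)=v(x)+v(y),\qquad v(x+y)\geq\min\{v(x),v(y)\}.
\end{equation*}
Here $\Gamma_D$ is a totally ordered group, written additively but not assumed to be abelian. The valuation ring, its maximal ideal and the residue skew field are $\OO_D$, $\mm_D$ and $\overline{D}$. The elements of $1+\mm_D$ are the \emph{$1$-units}; they form a normal subgroup of $D^\times$. We shall often use that
\begin{equation}\label{eq:small}
v(hx)>v(x)\quad\text{and}\quad v(xh)>v(x)\qquad\text{for }h\in\mm_D,\ x\in D^\times.
\end{equation}
Following \cite{Vuksic}, we call $v$ \emph{strongly abelian} if $v([x,y])>v(xy)$ for all $x,y\in D^\times$.

An \emph{extension} of $D$ is a valued skew field $L\supseteq D$ with $\OO_L\cap D=\OO_D$; we denote its valuation by $v$ as well. We do not require $\Gamma_L$ to be abelian, nor the centre of $D$ to remain central in $L$. The extension is \emph{immediate} if $\Gamma_L=\Gamma_D$ and $\overline{L}=\overline{D}$, and $D$ is \emph{maximal} if it has no proper immediate extension. A \emph{ball} is a set $B(x,\gamma)=\{y\in D\mid v(y-x)\geq\gamma\}$ with $\gamma\in\Gamma_D$, and $D$ is \emph{spherically complete} if every nonempty chain of balls has nonempty intersection.

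\begin{Def}\label{def:hens}
A valued skew field $D$ is \emph{henselian} if, for every monic polynomial $\sum_ic_iX^i$ over $\OO_D$ with $c_0\in\mm_D$ and $c_1\notin\mm_D$, there is an $x\in\mm_D$ such that $\sum_ic_ix^i=0$.
\end{Def}

For fields this is the usual notion. We have chosen a weak form of Hensel's lemma, which makes the negative results stronger; the form used in \cite{Ar1} is recalled in Section \ref{sect:local}. If $D$ is henselian and $\ell\geq2$ is an integer with $v(\ell)=0$, then the polynomial $(1+X)^\ell-u$ shows that every $1$-unit $u$ is the $\ell$-th power of a $1$-unit.

For $h\in\mm_D$, we consider the additive map
\begin{equation*}
S_h\colon D\longrightarrow D,\qquad S_h(x)=x-[h,x]=(1-h)x+xh.
\end{equation*}

\begin{Lemma}\label{lemma:unique}
Let $L$ be a valued skew field.
\begin{enumerate}[(a)]
\item\label{lemma:unique:root} If $\ell\geq2$ is an integer with $v(\ell)=0$, then $x\mapsto x^\ell$ is injective on $1+\mm_L$.
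\item\label{lemma:unique:sylv} If $h\in\mm_L$, then $S_h$ is injective. If $g\in L$ commutes with $h$, then $[g,S_h(x)]=S_h([g,x])$ for all $x\in L$. In particular, an element commuting with $h$ and with $S_h(x)$ commutes with $x$.
\end{enumerate}
\end{Lemma}
\begin{proof}
\ref{lemma:unique:root} Let $x\neq y$ be $1$-units and put $d=x-y$. Then $x^\ell-y^\ell=\sum_{i=0}^{\ell-1}x^idy^{\ell-1-i}$. If $b$ and $c$ are $1$-units, $bdc-d=(b-1)dc+d(c-1)$ has value greater than $v(d)$ by \eqref{eq:small}. Hence $v(x^\ell-y^\ell-\ell d)>v(d)=v(\ell d)$, and so $x^\ell\neq y^\ell$.

\ref{lemma:unique:sylv} By \eqref{eq:small} we have $v(S_h(x))=v(x)$, so $S_h$ is injective. The formula follows from the Jacobi identity, and the last assertion follows from the first two.
\end{proof}

The next result is an instance of Prie\ss-Crampe's fixed point theorem \cite{PC}; we include the short proof.

\begin{Prop}\label{prop:spherical}
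Let $L$ be a spherically complete valued skew field. Then $L$ is henselian, and $S_h$ is bijective for every $h\in\mm_L$.
\end{Prop}
\begin{proof}
Let $Y$ be a ball, and let $\Phi\colon Y\to Y$ satisfy $v(\Phi x-\Phi y)>v(x-y)$ whenever $x\neq y$. We claim that $\Phi$ has a fixed point. If not, put $B_x=B(x,v(\Phi x-x))\subseteq Y$ for $x\in Y$. If $y\in B_x$, the decomposition $\Phi y-y=(\Phi y-\Phi x)+(\Phi x-x)+(x-y)$ gives $B_y\subseteq B_x$. Take a maximal chain among the balls $B_x$, and a point $y$ in its intersection. Then $B_{\Phi y}\subseteq B_y$ is contained in every member of the chain. However, $y\notin B_{\Phi y}$, because $v(\Phi^2y-\Phi y)>v(\Phi y-y)$. This contradicts maximality.

Let $\sum_ic_iX^i$ be as in Definition \ref{def:hens}; we may suppose $c_0\neq0$. The map
\begin{equation*}
\Phi x=-c_1^{-1}\Big(c_0+\sum_{i\geq2}c_ix^i\Big)
\end{equation*}
sends $B(0,v(c_0))\subseteq\mm_L$ to itself. It satisfies the hypothesis of the claim, by \eqref{eq:small} and the identity $x^i-y^i=\sum_jx^j(x-y)y^{i-1-j}$, and its fixed point is the required root. Likewise, for $p\neq0$, a fixed point of $x\mapsto p+[h,x]$ on $B(0,v(p))$ is a solution of $S_h(x)=p$.
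\end{proof}

We also need some standard facts on skew polynomial rings. Let $B$ be a left Ore domain, $\sigma$ an injective endomorphism and $\delta$ a $\sigma$-derivation of $B$. The ring $B[T;\sigma,\delta]$, in which $Tf=\sigma(f)T+\delta(f)$ for $f\in B$, is a free left $B$-module on the powers of $T$, and it is again a left Ore domain \cite[Theorem 10.28]{Lam}. We omit $\sigma$ from the notation when it is the identity, and $\delta$ when it is zero.

In particular, let $C$ be a polynomial ring over a field $F$, and let $(\partial_j)$ be a countable family of commuting $F$-derivations of $C$. Adjoining commuting elements $Y_j$ with $[Y_j,f]=\partial_j(f)$ gives a ring $C[Y_j;\partial_j]$, which is an increasing union of left Ore domains and hence a left Ore domain. As an $F$-algebra, it is presented by the variables of $C$, the $Y_j$, and the commutation relations between these generators.

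\section{A valuation associated to almost commuting generators}\label{sect:gauss}

In this section $F$ is a valued field and $A$ is an $F$-algebra.

\begin{Def}\label{def:gauss}
A family $(X_i)_{i\in I}$ in $A$, indexed by a totally ordered set, is a \emph{Gauss system} if:
\begin{enumerate}[(a)]
\item\label{def:gauss:basis} $A$ is a left Ore domain, and the ordered monomials $X_{i_1}\cdots X_{i_n}$, with $n\geq0$ and $i_1\leq\cdots\leq i_n$, form an $F$-basis of $A$;
\item\label{def:gauss:ring} the $\OO_F$-span $\Lambda$ of these monomials is a subring, and $[X_i,X_j]\in\mm_F\Lambda$ for all $i,j$.
\end{enumerate}
\end{Def}

\begin{Rem}\label{rem:linear}
Condition \ref{def:gauss:ring} holds if every $[X_i,X_j]$ is a linear combination of $1$ and the $X_k$ with coefficients in $\mm_F$. Indeed, any word in the $X_i$ then lies in $\Lambda$, by induction on its length and on its number of inversions.
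\end{Rem}

\begin{Prop}\label{prop:gauss}
Let $(X_i)_{i\in I}$ be a Gauss system in $A$, and let $D$ be the skew field of fractions of $A$. For $f\in A$, let $v(f)$ be the least value of a coefficient of $f$ in the basis of ordered monomials. Then $v$ extends to a strongly abelian valuation on $D$, with $\Gamma_D=\Gamma_F$. The residue field $\overline{D}$ is the field of rational functions over $\overline{F}$ in the indeterminates $\overline{X}_i$.
\end{Prop}
\begin{proof}
By definition, $\Lambda/\mm_F\Lambda$ is the commutative polynomial ring over $\overline{F}$ in the classes $\overline{X}_i$. Every nonzero $f\in A$ has the form $cf_0$, with $c\in F$, $v(c)=v(f)$ and $f_0\in\Lambda\setminus\mm_F\Lambda$. Since $\Lambda/\mm_F\Lambda$ is a domain, $v(fg)=v(f)+v(g)$ on $A$; the ultrametric inequality is clear. Passing to common left denominators, one sees that $v(g^{-1}f)=v(f)-v(g)$ is well defined and is a valuation on $D$.

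Each nonzero element of $D$ can be written as $cg^{-1}f$ with $c\in F^\times$ and $f,g\in\Lambda\setminus\mm_F\Lambda$. Hence $\Gamma_D=\Gamma_F$, and $\overline{D}$ is the field of fractions of $\Lambda/\mm_F\Lambda$. Finally, write $x=cx_0$ and $y=dy_0$, with $c,d\in F^\times$ and $x_0,y_0$ units of $\OO_D$. Then $[x,y]=cd[x_0,y_0]$, and $[x_0,y_0]\in\mm_D$ because $\overline{D}$ is commutative.
\end{proof}

Recall that the elements of an ordered skew field that are bounded in absolute value by an integer form the ring of a valuation, the \emph{natural valuation}. The following is a special case of the Baer--Krull construction.

\begin{Prop}\label{prop:order}
In the setting of Proposition \ref{prop:gauss}, suppose that $F$ is ordered, that $v$ is its natural valuation, that $\overline{F}=\Q$ and that $I$ is countable. Then the order of $F$ extends to an order on $D$ whose natural valuation is $v$.
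\end{Prop}
\begin{proof}
The field $\overline{D}$ is purely transcendental over $\Q$ of countable transcendence degree, so we may embed it in $\R$. Write $x\in D^\times$ as $cx_0$, where $0<c\in F$ and $x_0$ is a unit of $\OO_D$, and declare $x$ positive if $\overline{x}_0>0$. Two choices of $c$ differ by a positive unit of $\OO_F$, so this is well defined, and exactly one of $\pm x$ is positive. Products of positive elements are positive because $F$ is central. If $x=cx_0$ and $y=dy_0$ are positive and $v(c)\leq v(d)$, then $x+y=c(x_0+c^{-1}dy_0)$, and the second factor has positive residue. Thus $D$ is an ordered skew field extending $F$.

If $x\in\OO_D$, then $n\pm x$ has positive residue for large $n$, so $|x|<n$. If $x\in\mm_D$, then $1\pm nx$ has residue $1$, so $|x|<1/n$ for all $n\geq1$. Hence the inverses of the nonzero elements of $\mm_D$ are unbounded, and $\OO_D$ is the ring of the natural valuation.
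\end{proof}

\section{A $1$-unit without roots}\label{sect:root}

In this section and the next, $F$ is a valued field of rank greater than one, that is, $\Gamma_F$ is not archimedean. We fix nonzero $a,z\in\mm_F$ such that
\begin{equation}\label{eq:az}
v(z)>nv(a)\qquad\text{for all }n\in\N.
\end{equation}
We also fix an integer $\ell\geq2$ with $v(\ell)=0$; one of $2$ and $3$ will always do.

The relation that a root forces is purely group-theoretic; compare \cite{Bludov}.

\begin{Lemma}\label{lemma:group}
Let $G_0$ be a normal subgroup of a group $G$, and suppose that $x\mapsto x^\ell$ is injective on $G_0$. Let $r,u\in G_0$ and $p,q\in G$ be such that $u$ commutes with $r$ and $q$, while $p$ commutes with $q$ and $u^{-1}r^\ell$. If $u$ is the $\ell$-th power of an element of $G_0$, then $q$ commutes with $rpr^{-1}$.
\end{Lemma}
\begin{proof}
If $y\in G_0$ and $g\in G$ commutes with $y^\ell$, then $(gyg^{-1})^\ell=y^\ell$, so $g$ commutes with $y$. Let $u=x^\ell$ with $x\in G_0$. Then $x$ commutes with $r$ and with $q$. The element $y=x^{-1}r\in G_0$ satisfies $y^\ell=u^{-1}r^\ell$, so it commutes with $p$. Therefore $rpr^{-1}=xypy^{-1}x^{-1}=xpx^{-1}$, and both $x$ and $p$ commute with $q$.
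\end{proof}

We now build an algebra in which this relation fails. Let $B$ be the $F$-algebra with generators $p_i,q_j$, for $i,j\geq0$, and relations
\begin{equation}\label{eq:pq}
[p_i,p_j]=[q_i,q_j]=0,\qquad
[q_j,p_i]=\begin{cases}0&\text{if }i\equiv j\pmod\ell,\\ z&\text{otherwise.}\end{cases}
\end{equation}
It has the form $C[q_j;\partial_j]$, where $C=F[p_0,p_1,\ldots]$ and the derivations $\partial_j$ commute because each $\partial_j(p_i)$ is a constant. The relations are preserved by the two substitutions
\begin{equation*}
\rho\colon\ p_i\mapsto p_{i+1},\quad q_j\mapsto q_{j+1};\qquad\qquad
\sigma\colon\ p_i\mapsto p_{i+\ell},\quad q_j\mapsto q_j.
\end{equation*}
Thus $\rho$ and $\sigma$ are commuting $F$-endomorphisms of $B$. They are injective, since they send distinct ordered monomials to distinct ordered monomials. Extend $\sigma$ to $B[r;\rho]$ by $\sigma(r)=r$, and put
\begin{equation*}
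A=B[r;\rho][u;\sigma].
\end{equation*}
This is a left Ore domain. To make $r$ and $u$ into $1$-units we change generators, setting
\begin{equation*}
P_n=\frac{(\rho-1)^n(p_0)}{a^{2n}},\qquad Q_n=\frac{(\rho-1)^n(q_0)}{a^{2n}},\qquad R=\frac{r-1}{a},\qquad U=\frac{u-1}{a}.
\end{equation*}

\begin{Prop}\label{prop:rootgauss}
The family $P_0,P_1,\ldots,Q_0,Q_1,\ldots,R,U$ is a Gauss system in $A$.
\end{Prop}
\begin{proof}
The $P_n$ are obtained from the $p_i$ by an invertible triangular linear substitution, and so are the $Q_n$ from the $q_j$. Hence the ordered monomials in the $P_n$ and the $Q_n$ form a basis of $B$. Moreover, $A=\bigoplus_{i,j}Br^iu^j=\bigoplus_{i,j}BR^iU^j$. This proves Definition \ref{def:gauss}\ref{def:gauss:basis}.

By \eqref{eq:pq}, the commutator $[Q_m,P_n]$ is an integer multiple of $za^{-2(m+n)}$, which lies in $\mm_F$ by \eqref{eq:az}. By Remark \ref{rem:linear}, the $\OO_F$-span $\Lambda_0$ of the ordered monomials in the $P_n$ and the $Q_n$ is a subring. We have
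\begin{gather*}
\rho(P_n)=P_n+a^2P_{n+1},\qquad\rho(Q_n)=Q_n+a^2Q_{n+1},\\
\sigma(P_n)=\rho^\ell(P_n),\qquad\sigma(Q_n)=Q_n.
\end{gather*}
Hence $\rho$ and $\sigma$ preserve $\Lambda_0$ and induce the identity on $\Lambda_0/a^2\Lambda_0$. For $f\in\Lambda_0$,
\begin{equation*}
Rf=\rho(f)R+\frac{\rho(f)-f}{a},\qquad Uf=\sigma(f)U+\frac{\sigma(f)-f}{a},
\end{equation*}
and $RU=UR$. It follows that $\Lambda=\bigoplus_{i,j}\Lambda_0R^iU^j$ is a subring and that $[R,f]$ and $[U,f]$ lie in $a\Lambda$. This proves Definition \ref{def:gauss}\ref{def:gauss:ring}.
\end{proof}

\begin{Thm}\label{thm:root}
Let $F$ be a valued field of rank greater than one, and let $\ell\geq2$ be an integer with $v(\ell)=0$. There is a strongly abelian valued skew field $D$, extending $F$ and with $F$ in its centre, such that $\Gamma_D=\Gamma_F$ and the following hold.
\begin{enumerate}[(a)]
\item\label{thm:root:a} There is a $u\in1+\mm_D$ such that, for every extension $L$ of $D$, the equation $x^\ell=u$ has no solution in $1+\mm_L$. If $\ell=2$, it has no solution in $L$.
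\item\label{thm:root:b} No extension of $D$ is henselian, and no extension of $D$ is spherically complete.
\end{enumerate}
\end{Thm}
\begin{proof}
Let $D$ be the skew field of fractions of $A$, with the valuation given by Propositions \ref{prop:gauss} and \ref{prop:rootgauss}. Then $r=1+aR$ and $u=1+aU$ are $1$-units. By construction, $u$ commutes with $r$ and $q_0$, and $p_0$ commutes with $q_0$. Since $r^\ell p_0=p_\ell r^\ell$ and $up_0=p_\ell u$, the element $u^{-1}r^\ell$ commutes with $p_0$. On the other hand,
\begin{equation}\label{eq:defect}
[q_0,rp_0r^{-1}]=[q_0,p_1]=z\neq0.
\end{equation}

Let $L$ be an extension of $D$. By Lemma \ref{lemma:unique}\ref{lemma:unique:root}, we can apply Lemma \ref{lemma:group} with $G=L^\times$, $G_0=1+\mm_L$, $p=p_0$ and $q=q_0$. In view of \eqref{eq:defect}, $u$ is not the $\ell$-th power of a $1$-unit of $L$. If $\ell=2$ and $x^2=u$, then $(x-1)(x+1)\in\mm_L$, so one of $\pm x$ would be a $1$-unit with square $u$. This proves \ref{thm:root:a}. In particular $L$ is not henselian, and by Proposition \ref{prop:spherical} it is not spherically complete.
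\end{proof}

\begin{Rem}
Suppose that $\ell=2$ and that $\overline{F}$ has characteristic zero. The partial sums
\begin{equation*}
s_n=\sum_{i=0}^n\binom{1/2}{i}(u-1)^i
\end{equation*}
form a pseudo-convergent sequence in the field $F(u)$, with $v(s_{n+1}-s_n)=v(s_n^2-u)=(n+1)v(a)$. Condition \eqref{eq:az} says that the commutator \eqref{eq:defect} lies in the breadth ideal of this sequence. It is therefore too small to obstruct any of the approximations $s_n$, although it obstructs an exact root.
\end{Rem}

\begin{Cor}
Valued skew fields do not have the amalgamation property. This failure occurs for strongly abelian valuations, over a commutative subfield, and with one of the two extensions commutative, finite and immediate.
\end{Cor}
\begin{proof}
Let $K=F(u)\subset D$, and let $x$ be the $\ell$-th root of $u$ among the $1$-units of the henselization of $K$. By Theorem \ref{thm:root}\ref{thm:root:a}, $D$ and $K(x)$ have no common extension over $K$.
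\end{proof}

Without valuations, any two skew fields can be amalgamated over a common skew subfield \cite[Chapter 5]{Cohn}. Thus $u$ does have an $\ell$-th root in some skew field containing $D$.

\section{A Sylvester equation without solutions}\label{sect:sylv}

We keep $F$, $a$ and $z$ as in \eqref{eq:az}, and we define a second algebra. Let $C=F[P_i,N_i\mid i\geq0]$ be a polynomial ring, and put $m_n=a(N_n-a^2N_{n+1})$. For $j\geq0$, define $F$-derivations of $C$ by
\begin{equation*}
\varepsilon_j(P_i)=m_{i+j},\quad\varepsilon_j(N_i)=0;\qquad\qquad\kappa_j(P_i)=0,\quad\kappa_j(N_i)=za^{-2(i+j)}.
\end{equation*}
We have $\kappa_j(m_n)=a\big(za^{-2(n+j)}-a^2za^{-2(n+j+1)}\big)=0$. Hence the composite of any two of these derivations kills every variable, and so they all commute. Let $B'$ be obtained from $C$ by adjoining commuting elements $E_j$ and $Q_j$ that act on $C$ as $\varepsilon_j$ and $\kappa_j$, respectively. Thus all pairs of generators of $B'$ commute, except that
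\begin{equation}\label{eq:rel}
[E_j,P_i]=m_{i+j},\qquad[Q_j,N_i]=za^{-2(i+j)}.
\end{equation}

\begin{Lemma}\label{lemma:eta}
There are commuting $F$-derivations $\eta_1,\eta_2$ of $B'$ with the following values on the generators:
\begin{equation*}
\begin{array}{c|cccc}
&P_i&N_i&E_i&Q_i\\ \hline
\eta_1&aP_{i+1}&aN_{i+1}&0&-aQ_{i+1}\\
\eta_2&aP_{i+1}&0&-aE_{i+1}&0
\end{array}
\end{equation*}
\end{Lemma}
\begin{proof}
We check that these values are compatible with the defining relations. Each $\eta_k$ preserves the linear span of each of the four families of generators, so only the relations \eqref{eq:rel} need to be considered. For the first of them,
\begin{gather*}
[\eta_1E_j,P_i]+[E_j,\eta_1P_i]=am_{i+j+1}=\eta_1(m_{i+j}),\\
[\eta_2E_j,P_i]+[E_j,\eta_2P_i]=-am_{i+j+1}+am_{i+j+1}=0=\eta_2(m_{i+j}).
\end{gather*}
For the second, $[\eta_1Q_j,N_i]+[Q_j,\eta_1N_i]=-a[Q_{j+1},N_i]+a[Q_j,N_{i+1}]=0$, while $\eta_2$ kills both $Q_j$ and $N_i$. Finally, $\eta_1\eta_2$ and $\eta_2\eta_1$ both send $P_i$ to $a^2P_{i+2}$ and kill the other generators.
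\end{proof}

\begin{Thm}\label{thm:sylv}
Let $F$ be a valued field of rank greater than one. There is a strongly abelian valued skew field $D'$, extending $F$ and with $F$ in its centre, such that $\Gamma_{D'}=\Gamma_F$, and there are $h\in\mm_{D'}$ and $p\in\OO_{D'}$ such that the equation
\begin{equation}\label{eq:sylv}
(1-h)X+Xh=p
\end{equation}
has no solution in any extension of $D'$.
\end{Thm}
\begin{proof}
Let $A'=B'[H_1;\eta_1][H_2;\eta_2]$, where $\eta_2(H_1)=0$. This is a left Ore domain, and the ordered monomials in the $P_i,N_i,E_j,Q_j,H_1,H_2$ form a basis. By \eqref{eq:az}, \eqref{eq:rel} and Lemma \ref{lemma:eta}, Remark \ref{rem:linear} applies to these generators, so they form a Gauss system. Let $D'$ be the valued skew field given by Proposition \ref{prop:gauss}, and put
\begin{equation*}
h=aH_2,\qquad h'=aH_1,\qquad p=P_0.
\end{equation*}
Suppose that $\xi$ is an element of an extension $L$ with $S_h(\xi)=p$. We apply Lemma \ref{lemma:unique}\ref{lemma:unique:sylv} three times.

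First, $h'-h$ commutes with $h$, and it commutes with $p$ because $\eta_1(P_0)=\eta_2(P_0)$. Hence it commutes with $\xi$, and so $S_{h'}(\xi)=S_h(\xi)=p$.

Second, $E_0$ commutes with $h'$, so
\begin{equation*}
S_{h'}([E_0,\xi])=[E_0,p]=a(N_0-a^2N_1)=S_{h'}(aN_0).
\end{equation*}
Since $S_{h'}$ is injective, $[E_0,\xi]=aN_0$.

Third, $Q_0$ commutes with $h$ and with $p$, hence with $\xi$. It also commutes with $E_0$, and therefore with $[E_0,\xi]=aN_0$. But $[Q_0,aN_0]=az\neq0$, a contradiction.
\end{proof}

\begin{Rem}
Wehrung \cite{Wehrung} has given a skew field with a non-archimedean absolute value in which a Sylvester equation, with coefficients of distinct absolute values, has no solution. In rank one such a solution can be found in the completion, by summing a geometric series. Theorem \ref{thm:sylv} shows that nothing replaces the completion in higher rank.
\end{Rem}

\section{The rank and the existence of extensions}\label{sect:rank}

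We now show that rank one behaves differently. The construction is the usual ultrapower of a real-valued field (see \cite{Diarra}), which does not use commutativity.

\begin{Prop}\label{prop:rankone}
Let $D$ be a valued skew field with $\Gamma_D\subseteq\R$. Then $D$ has a spherically complete extension $L$ with $\Gamma_L\subseteq\R$.
\end{Prop}
\begin{proof}
Fix a nonprincipal ultrafilter $\mathcal{U}$ on $\N$. For a sequence $x=(x_n)$ in $D$, let
\begin{equation*}
w(x)=\lim_{\mathcal{U}}v(x_n)\in\R\cup\{\pm\infty\}.
\end{equation*}
The sequences with $w(x)>-\infty$ form a ring, and those with $w(x)=\infty$ form an ideal of it. Let $L$ be the quotient. If $w(x)$ is finite, then $x_n\neq0$ for $\mathcal{U}$-almost all $n$, and inverting these terms gives an inverse of $x$ in $L$. Thus $(L,w)$ is a valued skew field, and it extends $D$ through the constant sequences.

A chain of balls in $L$ either has a smallest member or has a cofinal subchain $B(x^{(1)},\gamma_1)\supseteq B(x^{(2)},\gamma_2)\supseteq\cdots$. In the second case, the sets
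\begin{equation*}
I_j=\big\{n\geq j\ \big|\ v(x^{(m)}_n-x^{(i)}_n)>\gamma_i-1/m\ \text{ for all }i\leq m\leq j\big\}
\end{equation*}
belong to $\mathcal{U}$, decrease with $j$ and have empty intersection. For $n\in I_1$, let $j(n)$ be the largest $j$ with $n\in I_j$, and put $y_n=x^{(j(n))}_n$; put $y_n=0$ otherwise. If $j\geq i$ and $n\in I_j$, then $v(y_n-x_n^{(i)})>\gamma_i-1/j$. Hence $w(y-x^{(i)})\geq\gamma_i$ for all $i$, so $y$ defines an element of $L$ lying in every ball of the chain.
\end{proof}

\begin{Thm}\label{thm:rank}
Let $\Gamma$ be an ordered abelian group. The following are equivalent:
\begin{enumerate}[(i)]
\item\label{thm:rank:arch} $\Gamma$ is archimedean;
\item\label{thm:rank:sph} every valued skew field with value group $\Gamma$ has a spherically complete extension;
\item\label{thm:rank:hens} every valued skew field with value group $\Gamma$ has a henselian extension;
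\item\label{thm:rank:lin} for every valued skew field $D$ with value group $\Gamma$, every $h\in\mm_D$ and every $p\in D$, equation \eqref{eq:sylv} has a solution in some extension of $D$.
\end{enumerate}
\end{Thm}
\begin{proof}
\ref{thm:rank:arch} $\Longrightarrow$ \ref{thm:rank:sph} By H\"older's theorem $\Gamma$ embeds in $\R$, and Proposition \ref{prop:rankone} applies.

\ref{thm:rank:sph} $\Longrightarrow$ \ref{thm:rank:hens} and \ref{thm:rank:sph} $\Longrightarrow$ \ref{thm:rank:lin} follow from Proposition \ref{prop:spherical}.

If $\Gamma$ is not archimedean, let $F$ be the Hahn field $\Q((\Gamma))$. Then Theorem \ref{thm:root} contradicts \ref{thm:rank:hens}, and Theorem \ref{thm:sylv} contradicts \ref{thm:rank:lin}. Hence each of these conditions implies \ref{thm:rank:arch}.
\end{proof}

We do not claim that the extension in \ref{thm:rank:sph} can be taken immediate, and we do not treat the case of a nonabelian $\Gamma$.

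Since the conclusion of Theorem \ref{thm:root} passes to all extensions, it applies in particular to the maximal ones considered in \cite{Schoerner}.

\begin{Cor}
For every non-archimedean ordered abelian group $\Gamma$, there is a maximal valued skew field with value group $\Gamma$ that has no henselian extension. In particular, it is neither henselian nor spherically complete.
\end{Cor}
\begin{proof}
Let $D$ be given by Theorem \ref{thm:root} for $F=\Q((\Gamma))$. It is enough to see that $D$ has a maximal immediate extension, and this follows as in the commutative case. Let $L$ be any immediate extension of $D$. Each ball $B(x,\gamma)$ of $L$ is partitioned into sets of the form $\{y\mid v(y-x')>\gamma\}$, which can be labelled bijectively by $\overline{D}$. Recording, for each $\gamma$, the label of the set containing a given element yields an injective map $L\to\overline{D}^{\,\Gamma}$. Thus the cardinality of $L$ is bounded, and Zorn's lemma applies.
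\end{proof}

\subsection{Ordered skew fields}\label{sect:ordered}

Let $k$ be a subfield of $\R$ and $G$ an ordered group. The Mal'cev--Neumann skew field $k((G))$, possibly twisted by a factor system with positive values, is ordered by the sign of the leading coefficient \cite{Neumann}. It is spherically complete for its natural valuation.

If $G$ is one of Bludov's groups \cite{Bludov}, then $\R((G))$ has no ordered extension in which all positive elements have all roots. That obstruction lies in the nonabelian value group, and it does not affect Hensel's lemma or the existence of a power series representation. The next result concerns these two properties.

\begin{Thm}\label{thm:ordered}
There is a finitely generated ordered skew field $D$, whose natural valuation is strongly abelian with value group $\Z^2$, such that:
\begin{enumerate}[(a)]
\item some $u\in D$ with $u-1$ infinitesimal is not a square in any ordered skew field extending $D$;
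\item no ordered skew field extending $D$ is spherically complete for its natural valuation.
\end{enumerate}
In particular, $D$ has no order-preserving embedding in any of the skew fields $k((G))$.
\end{Thm}
\begin{proof}
Let $F=\Q(a,z)$, with the order in which $a$ is a positive infinitesimal and $0<z<a^n$ for all $n$. Its natural valuation has residue field $\Q$, its value group is $\Z^2$ ordered lexicographically, and \eqref{eq:az} holds. Let $D$ be the skew field of Theorem \ref{thm:root} for $\ell=2$. It is generated by $a,z,p_0,q_0,r,u$. By Proposition \ref{prop:order}, $D$ has an order whose natural valuation is $v$. Any ordered skew field extending $D$, endowed with its natural valuation, is an extension of $(D,v)$. The assertions now follow from Theorem \ref{thm:root}.
\end{proof}

In the same way, the skew field $D'$ of Theorem \ref{thm:sylv} over $\Q(a,z)$ can be ordered so that $h$ is infinitesimal and \eqref{eq:sylv} has no solution in any ordered extension.

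\section{Henselizations of noncommutative local rings}\label{sect:local}

We recall the terminology of \cite{Ar1}. Let $V$ be a local ring with maximal ideal $\mm_V$ and commutative residue field. It is \emph{Henselian} if, for every monic $f\in V[X]$, every factorization of $\overline{f}$ into two coprime monic polynomials lifts uniquely to a factorization of $f$ into monic polynomials. In this case a simple root of $\overline{f}$ lifts to a unique root of $f$ \cite[Theorem 8]{Ar1}. In particular, if the residue characteristic is not $2$, squaring is bijective on $1+\mm_V$.

The ring $V$ is \emph{almost commutative} if $\bigoplus_n\mm_V^n/\mm_V^{n+1}$ is commutative, and \emph{separated} if $\bigcap_n\mm_V^n=0$. If $V$ has both properties, its completion $\widehat{V}$ is Henselian \cite[Theorem 5]{Ar1}, so $V$ embeds in a Henselian local ring. Every commutative local ring does so as well, whether separated or not. We first note that these two facts have no common generalization to almost commutative rings.

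\begin{Prop}
There is an almost commutative local domain $V$ such that no local homomorphism from $V$ to a Henselian local ring is injective.
\end{Prop}
\begin{proof}
Let $V=\OO_D$, with $D$ as in the proof of Theorem \ref{thm:ordered}. Then $\mm_V=aV$ with $a$ central, so the graded ring is a polynomial ring in one variable over the field $\overline{D}$. The elements $p_0=P_0$ and $q_0=Q_0$ are units of $V$. Let $\varphi\colon V\to W$ be a local homomorphism with $W$ Henselian. Since $\Q\subset V$, squaring is bijective on $1+\mm_W$. Apply Lemma \ref{lemma:group}, with $G=W^\times$ and $G_0=1+\mm_W$, to the images of $r,u,p_0,q_0$. By \eqref{eq:defect}, $\varphi(z)=0$.
\end{proof}

Now let $V$ be almost commutative and separated. Let $\widetilde{V}$ be the intersection of the Henselian local rings $W$ with $V\subseteq W\subseteq\widehat{V}$ and $\mm_W=\mm_{\widehat{V}}\cap W$. The conjecture at the end of \cite{Ar1} asserts that $\widetilde{V}$ is the Henselization of $V$: every local homomorphism from $V$ to a Henselian local ring should extend uniquely to a local homomorphism on $\widetilde{V}$. This is true for commutative discrete valuation rings.

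\begin{Thm}\label{thm:conj}
There is a skew field with a discrete rank one valuation whose valuation ring $V$ is almost commutative, and a local homomorphism from $V$ to a Henselian local ring that does not extend to a local homomorphism on $\widetilde{V}$.
\end{Thm}
\begin{proof}
Let $F=\Q(a)$ with the $a$-adic valuation, let $C=F[p_0,p_1,\ldots]$, and let $\rho$ be the $F$-endomorphism $p_i\mapsto p_{i+1}$. Define $P_n$ and $R$ in $C[r;\rho]$ as in Section \ref{sect:root}. They form a Gauss system, by the part of the proof of Proposition \ref{prop:rootgauss} that concerns them, where $z$ plays no role. Let $K_1$ be the resulting discretely valued skew field. Put $t=r^2$, let $K\subseteq K_1$ be the skew field of fractions of $C[t;\rho^2]$, and let $V=\OO_K$.

The skew field $K$ contains $a$, the $P_n$, and $(t-1)/a=2R+aR^2$. Hence it has the same value group and residue field as $K_1$, and so it has the same completion $\widehat{K}$. The ring $V$ is separated, and it is almost commutative because $a$ is central and $\overline{K}$ is commutative. The element $r$ is the only square root of $t$ in $1+\mm_{\widehat{V}}$. Therefore $r\in\widetilde{V}$.

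Let $\epsilon$ be a central element with $\epsilon^2=0$, and consider the local ring $W=\widehat{V}\oplus\widehat{K}\epsilon$, with maximal ideal $a\widehat{V}\oplus\widehat{K}\epsilon$. We claim that $W$ is Henselian. Let $f=f_0+f_1\epsilon$ be monic of degree $n$, and fix a factorization of $\overline{f}$ into two coprime monic polynomials. It lifts uniquely to a factorization $f_0=g_1g_2$ over $\widehat{V}$. Its lifts to $W$ then correspond to the solutions of
\begin{equation*}
e_1g_2+g_1e_2=f_1,\qquad e_i\in\widehat{K}[X],\quad\deg e_i<\deg g_i.
\end{equation*}
The left-hand side defines an additive map $\widehat{K}^n\to\widehat{K}^n$ that commutes with multiplication by $a$ and preserves $\widehat{V}^n$. Its reduction modulo $a$ is bijective, since $\overline{g}_1$ and $\overline{g}_2$ are coprime polynomials over a field. By completeness the map is bijective on $\widehat{V}^n$, and hence on $\widehat{K}^n$. This proves the claim.

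Let $\delta$ be the $F$-derivation of $C$ with $\delta(p_i)=0$ for even $i$ and $\delta(p_i)=1$ for odd $i$. It commutes with $\rho^2$, so it extends to $C[t;\rho^2]$ with $\delta(t)=0$, and then to the skew field of fractions $K$. The map $\varphi(x)=x+\delta(x)\epsilon$ is a local homomorphism from $V$ to $W$.

Suppose that $\varphi$ extends to a local homomorphism $\psi\colon\widetilde{V}\to W$. Then $\psi(r)\in1+\mm_W$ and $\psi(r)^2=\varphi(t)=t$. Since $W$ is Henselian, $\psi(r)=r$. Both $p_0=P_0$ and $p_1=P_0+a^2P_1$ lie in $V$. Applying $\psi$ to the relation $rp_0=p_1r$ gives $rp_0=(p_1+\epsilon)r$, that is, $\epsilon r=0$. This is a contradiction.
\end{proof}

The ring $W$ above is not separated for its commutator filtration either: $\widehat{K}\epsilon$ is contained in every term. Thus Theorem \ref{thm:conj} is consistent with the Henselizations of \cite{Ar2}, whose universal property only involves separated targets.

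\end{document}
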